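\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Error Bounds for Bayes Linear Emulation\\ of Simulator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of expensive simulators can be emulated by passing an expectation and a variance from each component emulator to the next, as in the uncertain input Bayes linear emulator of Jackson and Woods. We determine how far the resulting variance can understate the true error when the simulators are independent but otherwise specified only to second order. For one simulator with an uncertain input, we replace their entrywise covariance bound by a bound on the whole joint covariance matrix, with the best possible constant 2. For an arbitrary acyclic network, we prove that the expected squared standardised error is at most the depth of the network, whatever its width, designs and correlation lengths. This constant is best possible for every graph, and no other predictor improves on it. The results hold for all Gaussian mixture correlation functions, including the Mat\'ern and power exponential families. With a modified emulator, the network bound holds for every continuous stationary correlation function.
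\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction \label{intro}}

Many physical systems are modelled by several simulators, with the outputs of some serving as inputs to others. If each is replaced by an emulator, then the emulators downstream must be evaluated at inputs that are themselves uncertain. \citet{JW19}, henceforth JW, proposed Uncertain Input Bayes Linear Emulation (UIBLE) for this purpose. It needs only an expectation and a variance for the input and returns the same for the output, so it can be applied repeatedly through a network of any size.

The theoretical support for UIBLE is Lemma~3.2.2 of JW. For the Gaussian correlation function, it shows that the covariance assigned to the residuals at two uncertain inputs is a lower bound for their true covariance. This suggests that the adjusted variance errs on the side of caution. However, the lemma compares one pair of inputs at a time, whereas an adjustment combines all the training runs with weights of both signs, and the suggestion turns out to be false (Section~\ref{example}). In a network there is the further concern that an understated variance is handed on to the next emulator, so that the shortfall might compound.

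In this article we find the exact worst case. Let $\mu_h$ and $\nu_h$ be the UIBLE expectation and variance for a scalar output $h(z)$ of a network, and let $d$ be the number of simulators on the longest path leading to that output. Our main result is
\begin{equation}
\E\left[\frac{(h(z)-\mu_h)^2}{\nu_h}\right] \le d
\qquad\text{and}\qquad
\E[(h(z)-\mu_h)^2] \le d\,\E[\nu_h] \label{headline}
\end{equation}
for all independent simulators that have the specified first two moments. The constant $d$ cannot be lowered, even if $\mu_h$ is replaced by an arbitrary function of the training runs. Hence $d\,\nu_h$ is a variance with a distribution-free guarantee, and no smaller multiple of $\nu_h$ has one.

Throughout, $\nu_h$ is computed from the Bayes linear update equations. For an emulator with a constant mean and a Gaussian correlation function this is exactly the formula of JW. When there are uncertain regression slopes, their formula replaces one term by a data-dependent version of it. We show that this replacement can make the left-hand side of the first inequality in~\eqref{headline} exponentially large in $d$.

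Section~\ref{networks} sets out the notation, reviews earlier work and defines UIBLE for a wide class of correlation functions. Section~\ref{single} treats one simulator with an uncertain input. Section~\ref{deep} contains the bound for networks and the examples which show that it is sharp. Section~\ref{conc} discusses the scope of the results. Proofs are given in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Networks of Simulators \label{networks}}

A network is a directed acyclic graph whose root is a known input $z$ and whose other nodes are simulators $f^1,\dots,f^w$. The input to each simulator is a sub-vector of $z$ and of the outputs of its parents. The \emph{layer} of $f^j$ is the number of simulators on the longest directed path ending at $f^j$, and the \emph{depth} $d$ is the largest layer. We write $Z_\ell$ for the vector that stacks $z$ and the outputs of all simulators in layers $1,\dots,\ell$. Edges may skip layers, and an output may be used by any number of simulators.

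Each simulator is regarded as a jointly measurable random function, and different simulators are independent. Designs and hyperparameters are fixed. As for any Bayes linear adjusted variance, mean squared errors are taken over the simulators, and so include an average over their training runs.

Most earlier work assumes Gaussian process (GP) emulators and normally distributed inputs. The mean and variance of the output are then available in closed form for the Gaussian correlation function \citep{Girard, KBW, MPG} and for certain Mat\'ern functions \citep{MG}. Deeper networks are handled by treating each intermediate output as normal \citep{MG, MW}, which is an approximation. \citet{Poly} demonstrate that such moment matching can understate uncertainty, and construct separate probability tubes from bounds on the suprema of GPs. \citet{Koller} obtain multi-step bounds from an assumed bound on a reproducing kernel Hilbert space norm. Kriging at a location with an error of known distribution is studied by \citet{CK} and \citet{CP}. \citet{JW23} extend UIBLE to further statistical models, and again support it by the entrywise bound. We know of no earlier result that bounds the error of a network emulator by its own reported variance under second-order assumptions on the components.

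\subsection{Bayes Linear Emulation With Uncertain Inputs \label{uible}}

We abbreviate positive semi-definite to PSD, write $\preceq$ for the Loewner order, and put $\ip{A}{M}=\tr(AM)$. A generic simulator $f:\real^p\to\real^q$ is represented as
\begin{equation}
f(x) = b + Bx + u(x), \qquad \Cov[u(x),u(x')] = c(x-x')\,\Sigma . \label{model}
\end{equation}
The coefficients $(b,B)$ have finite second moments, and the residual $u$ has mean zero and is uncorrelated with them. Other regression functions can be included as extra inputs, as in JW. The vector $F$ stacks the training runs $f(x_1),\dots,f(x_n)$.

Until Section~\ref{other}, the correlation function is a mixture of Gaussian ones:
\begin{equation}
c(t) = \psi(tt^T), \qquad \psi(M) = \int e^{-\ip{A}{M}}\,\pi(\dd A), \label{mixture}
\end{equation}
where $\pi$ is a probability measure on the PSD $p\times p$ matrices. The case treated by JW is a point mass at $\Theta^{-2}=\diag(\theta_1^{-2},\dots,\theta_p^{-2})$. The class also contains $\psi(M)=\varphi(\ip{\Theta^{-2}}{M})$ and $\psi(M)=\prod_r\varphi_r(M_{rr})$ for completely monotone functions $\varphi,\varphi_r$ that are continuous and equal to one at zero \citep{Schoenberg, SSV}. It therefore covers the Mat\'ern, power exponential and rational quadratic families, in both isotropic and product form.

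For an input $X$ with expectation $m$ and variance $S$, we make the specification
\begin{equation}
\begin{split}
\E[f(X)] &= \E[b+Bm], \\
\Var[f(X)] &= \Var[b+Bm] + \E[BSB^T] + \Sigma, \\
\Cov[f(X),f(x)] &= \Cov[b+Bm,\,b+Bx] + \psi\big((m-x)(m-x)^T+S\big)\,\Sigma .
\end{split} \label{spec}
\end{equation}
The Bayes linear update equations \citep{GW} then give the UIBLE expectation and variance
\begin{align}
\mu(m,S) &= \E[f(X)] + \Cov[f(X),F]\,\Var[F]^{-1}(F-\E[F]), \label{mu}\\
\nu(m,S) &= \Var[f(X)] - \Cov[f(X),F]\,\Var[F]^{-1}\Cov[F,f(X)], \label{nu}
\end{align}
with a generalised inverse if necessary.

For the Gaussian correlation function, \eqref{mu} is Lemma~3.2.3 of JW. Writing $\hat B=\E_F[B]$ for the adjusted expectation of $B$, the variance in their Lemma~3.2.4 is
\begin{equation}
\nu^{\mathrm{JW}}(m,S) = \nu(m,S) + \hat B S\hat B^T - \E[\hat B S\hat B^T]. \label{nuJW}
\end{equation}
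Thus the two variances coincide when $B$ is known, and $\E[\nu^{\mathrm{JW}}(m,S)]=\nu(m,S)$ in general.

\subsection{Illustrative Example \label{example}}

The variance~\eqref{nu} need not be conservative, even when $m$ and $S$ are correct. Take $p=q=1$, $b=B=0$, $\Sigma=1$ and $c(t)=e^{-t^2}$, with runs at $x_1=1/4$ and $x_2=1/2$. Let $X=\pm r$ with equal probabilities, independently of $f$, so that $m=0$ and $S=r^2>0$.

The covariance assigned to $f(X)$ and $f(x_i)$ is $e^{-r^2}c(x_i)$. The true one is larger by the factor $\cosh(2rx_i)$, in agreement with the lemma of JW. With $\tau=e^{-1/8}$, the weights in~\eqref{mu} are $e^{-r^2}\tau^{1/2}(1+\tau)$ and $-e^{-r^2}\tau$. Putting $C=\cosh(r/2)$, we find
\[
\E[(f(X)-\mu)^2]-\nu = 2e^{-2r^2}\tau\,(C-1)\,\{2\tau^2(C+1)-1-\tau\},
\]
which is positive because $4\tau^2>2>1+\tau$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Error Bounds for a Single Simulator \label{single}}

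To control an adjustment, we need to compare whole covariance matrices rather than their entries. Let $X$ be independent of $f$, with expectation $m$ and variance $S$. Write $\Gamma_X$ for the true variance matrix of the vector $(f(X),F)$, and $\Gamma$ for the matrix assigned to it by~\eqref{model} and~\eqref{spec}.

\begin{Theorem}\label{thm:single}
For every correlation function~\eqref{mixture} and every design, the following hold.
\begin{enumerate}[(a)]
\item $\Gamma_X\preceq 2\Gamma$, whatever the distribution of $X$. The constant 2 is best possible, even for the Gaussian correlation function with $p=q=n=1$.
\item $\Gamma\preceq 3\Gamma_X$ if $X$ is normally distributed.
\end{enumerate}
\end{Theorem}

The error $f(X)-\mu$ has mean zero and is an affine function of $(f(X),F)$, and $\nu$ is its variance under $\Gamma$. Part~(a) therefore gives
\[
\E[(f(X)-\mu)(f(X)-\mu)^T]\preceq 2\nu = 2\,\E[\nu^{\mathrm{JW}}].
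\]
Part~(b) shows that this guarantee is not obtained by reporting a needlessly large variance. For normal $X$, every predictor that is affine in $F$ has a mean squared error matrix of at least $\nu/3$. If $f$ is also Gaussian, then the optimal predictor $\E[f(X)\mid F]$ is affine, so the same is true of all predictors. Hence UIBLE is within a factor 6 of the minimax risk over all distributions that have the specified moments. We do not claim that the constants 3 and 6 are optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Error Bounds for Networks of Simulators \label{deep}}

Theorem~\ref{thm:single} cannot simply be iterated. After the first layer, the values of $m$ and $S$ supplied to an emulator are random, are dependent on the upstream error, and need not be the conditional moments of its input. Moreover, a loss of a factor 2 at each layer would give a bound that is exponential in the depth.

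\subsection{Propagation of Beliefs \label{propagation}}

Split the variance~\eqref{nu} as
\begin{equation}
\nu(m,S) = \E[BSB^T] + \rho(S)\,\Sigma + W(m,S), \qquad \rho(S)=1-\psi(2S). \label{split}
\end{equation}
The first two terms reflect uncertainty in the input and do not depend on the design. The remainder $W(m,S)$ is PSD, by Lemma~\ref{lem:layer} below.

Superscripts $j$ refer to the simulator $f^j$. If $f^j$ is in layer $\ell$, its input is $P^jZ_{\ell-1}$ for a selection matrix $P^j$. We define an expectation $m_\ell$ and a variance $V_\ell$ for $Z_\ell$, starting from $m_0=z$ and $V_0=0$. With $j$ running over layer $\ell$ and $S^j=P^jV_{\ell-1}(P^j)^T$, put
\begin{equation}
m_\ell = \big(m_{\ell-1},\,(\mu^j(P^jm_{\ell-1},S^j))_j\big), \qquad V_\ell = D_\ell(V_{\ell-1}) + W_\ell . \label{recursion}
\end{equation}
Here $W_\ell=\diag\big(0,(W^j(P^jm_{\ell-1},S^j))_j\big)$ is block diagonal, and
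\[
D_\ell(V) = \E[\mathbf{B}_\ell V\mathbf{B}_\ell^T] + \diag\big(0,\,(\rho^j(P^jV(P^j)^T)\,\Sigma^j)_j\big),
\]
where $\mathbf{B}_\ell$ stacks the identity matrix on top of the matrices $B^jP^j$, and $V$ is held fixed in the expectation.

The leading block of $V_\ell$ is $V_{\ell-1}$, and its new diagonal blocks are the UIBLE variances $\nu^j(P^jm_{\ell-1},S^j)$. Its off-diagonal blocks record the covariances induced by the prior means of the slopes. If the correlation functions are Gaussian and all $B^j=0$, then~\eqref{recursion} is precisely repeated use of the formulae of JW.

\subsection{The Depth Bound \label{bound}}

Fix a PSD matrix $\Lambda$, and write
\[
Q=(Z_d-m_d)^T\Lambda\,(Z_d-m_d), \qquad s=\ip{\Lambda}{V_d}
\]
for the squared error and the corresponding reported variance. Choosing $\Lambda$ to select one output gives $Q=(h(z)-\mu_h)^2$ and $s=\nu_h$. To apportion $s$ between the layers, set
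\[
\Psi_d(V)=\ip{\Lambda}{V}, \qquad \Psi_{\ell-1}=\Psi_\ell\circ D_\ell, \qquad \Delta_\ell=\Psi_\ell(V_\ell)-\Psi_{\ell-1}(V_{\ell-1}).
\]
Thus $\Psi_\ell(V_\ell)$ is the value that $s$ would take if $W_{\ell+1},\dots,W_d$ were omitted. Each $D_\ell$ is monotone, so $\Delta_\ell\ge0$, and $s=\Delta_1+\dots+\Delta_d$.

\begin{Theorem}\label{thm:main}
Consider any network of depth $d$ whose simulators are independent and satisfy~\eqref{model} and~\eqref{mixture}. Then $Q=0$ almost surely on the event $s=0$. With the convention $0/0=0$, the following hold.
\begin{enumerate}[(a)]
\item For all constants $\omega_1,\dots,\omega_d>0$ with sum one,
\[
\E\left[\frac{Q}{\sum_{\ell}\Delta_\ell/\omega_\ell}\right]\le1 .
\]
In particular $\E[Q/s]\le d$, and $\Prob(Q>k^2s)\le d/k^2$ for all $k>0$.
\item $\E[Q]^{1/2}\le\sum_{\ell}\E[\Delta_\ell]^{1/2}$. In particular $\E[(Z_d-m_d)(Z_d-m_d)^T]\preceq d\,\E[V_d]$.
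\end{enumerate}
\end{Theorem}

Applying the theorem to the layers up to that of a given output yields~\eqref{headline}. An uncertain root input that is independent of the simulators can be treated as one more simulator, with no training runs, so it raises the constant to $d+1$.

The proof follows the tangent planes of the functions $\Psi_\ell$ through the network. Let $\mb$ be the class of functions of a PSD matrix $V$ of the form
\begin{equation}
\Psi(V)=\ip{A_0}{V}+\int\big(1-e^{-\ip{A}{V}}\big)\,\Pi(\dd A), \label{bernstein}
\end{equation}
where $A_0$ is PSD and $\Pi$ is a finite measure on the PSD matrices. These are Bernstein functions of a matrix argument, and they include $\rho$. We say that a PSD matrix $Y$ is \emph{dominated} by $V$ if $Y\preceq\kappa V$ for some finite $\kappa\ge1$. In that case, we define the tangent to $\Psi$ at $V$, evaluated at $Y$, by
\begin{align}
\Psi[Y\mid V] &= \Psi(V)+\frac{\dd}{\dd\epsilon}\Psi\big(V+\epsilon(Y-V)\big)\Big|_{\epsilon=0} \label{tangent1}\\
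&= \ip{A_0}{Y}+\int\Big\{1-e^{-\ip{A}{V}}+e^{-\ip{A}{V}}\ip{A}{Y-V}\Big\}\,\Pi(\dd A). \label{tangent2}
\end{align}
Differentiation under the integral is valid because $V+\epsilon(Y-V)\succeq V/2$ for small $|\epsilon|$, $|\ip{A}{Y-V}|\le\kappa\ip{A}{V}$, and $ae^{-a/2}$ is bounded for $a\ge0$. No differentiability of $c$ is needed. The integrand in~\eqref{tangent2} is non-negative and affine in $Y$. Concavity of $1-e^{-a}$ and the inequality $ae^{-a}\le1-e^{-a}$ give
\begin{equation}
0\le\Psi(Y)\le\Psi[Y\mid V]\le\kappa\,\Psi(V). \label{tangent3}
\end{equation}
Since $\ip{A}{D_\ell(\cdot)}\in\mb$ for each PSD $A$, formula~\eqref{tangent1} also defines a PSD matrix $D_\ell[Y\mid V]$, and this matrix is dominated by $D_\ell(V)$.

We need three lemmas. The first concerns the error made in one layer, and is where the Jensen argument of JW enters, in tangent form.

\begin{Lemma}\label{lem:layer}
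The matrix $W(m,S)$ in~\eqref{split} is PSD. Moreover, fix values $Z_{\ell-1}=x$, $m_{\ell-1}=m$ and $V_{\ell-1}=V$ such that $y=(x-m)(x-m)^T$ is dominated by $V$. Let $Y$ be the expectation of $(Z_\ell-m_\ell)(Z_\ell-m_\ell)^T$ over the simulators in layer $\ell$. Then, for all PSD $A$,
\[
\ip{A}{Y}^{1/2}\le\ip{A}{D_\ell[y\mid V]}^{1/2}+\ip{A}{W_\ell}^{1/2}.
\]
\end{Lemma}

The second is a version of the classical closure of Bernstein functions under composition \citep{SSV}. Its proof uses the usual branching argument; see \citet{LT} for a related use of branching processes with compositional kernels.

\begin{Lemma}\label{lem:compose}
If $\Psi\in\mb$, then $\Psi\circ D_\ell\in\mb$. If also $Y$ is dominated by $V$, then
\[
(\Psi\circ D_\ell)[Y\mid V]=\Psi\big[\,D_\ell[Y\mid V]\;\big|\;D_\ell(V)\,\big].
\]
\end{Lemma}

The third is the key step. It shows that a triangle inequality such as that of Lemma~\ref{lem:layer} passes through any function in $\mb$ without loss.

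\begin{Lemma}\label{lem:triangle}
Let $R,T,W,Y$ be PSD matrices with $T$ dominated by $R$. Suppose that $\ip{A}{Y}^{1/2}\le\ip{A}{T}^{1/2}+\ip{A}{W}^{1/2}$ for all PSD $A$. Then $Y$ is dominated by $R+W$, and for every $\Psi\in\mb$,
\[
\Psi[Y\mid R+W]^{1/2}\le\Psi[T\mid R]^{1/2}+\{\Psi(R+W)-\Psi(R)\}^{1/2}.
\]
\end{Lemma}

\subsection{Sharpness \label{sharp}}

The dependence on the depth cannot be removed, or reduced by any constant factor. This is already so in the simplest setting considered by JW.

\begin{Theorem}\label{thm:sharp}
Fix $d\ge1$, and consider chains of $d$ independent scalar simulators, each with $b=B=0$, a Gaussian correlation function and three training runs.
\begin{enumerate}[(a)]
\item For each $\epsilon>0$ there are such a chain and a constant $v$ with $0<\nu_h\le v$ almost surely, for which every measurable function $\hat h$ of the training runs satisfies
\[
\E[(h(z)-\hat h)^2]\ge(d-\epsilon)\,v.
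\]
\item For each $k>0$, the supremum of $\Prob\big(|h(z)-\mu_h|>k\sqrt{\nu_h}\big)$ over such chains is $\min(1,d/k^2)$.
\end{enumerate}
\end{Theorem}

Part~(a) shows that both inequalities in~\eqref{headline} are sharp, for UIBLE and for any other predictor. Every graph of depth $d$ contains a chain of $d$ simulators, and~\eqref{mixture} allows all other inputs to be inactive. So $d$ is the exact constant for each graph separately.

In the construction, the sign of the error at each layer is uncorrelated with the training runs but is essentially determined by them. The next design is placed so that the new error reinforces the old one. Standard deviations then add, whereas UIBLE adds variances.

\subsection{Other Belief Specifications \label{other}}

The mixture form~\eqref{mixture} can be dispensed with if the emulator is changed slightly. By Bochner's theorem, any continuous stationary correlation function can be written as $c(t)=\int\cos(\lambda^Tt)\,G(\dd\lambda)$ for a probability measure $G$.

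\begin{Proposition}\label{prop:general}
Theorem~\ref{thm:main} remains true if any of the simulators has an arbitrary continuous stationary correlation function, provided that for each such simulator we use~\eqref{split} and~\eqref{recursion} with
\[
\mu(m,S)=\E_F[f(m)], \qquad W(m,S)=\Var_F[f(m)], \qquad \rho(S)=6\int\big(1-e^{-\lambda^TS\lambda/6}\big)\,G(\dd\lambda).
\]
Here $\E_F$ and $\Var_F$ denote the usual adjusted expectation and variance at a known input.
\end{Proposition}

In contrast, the use of~\eqref{nu} rather than~\eqref{nuJW} is essential when slopes are uncertain.

\begin{Proposition}\label{prop:slopes}
If $\nu^{\mathrm{JW}}$ is propagated in place of $\nu$, then for each $\epsilon>0$ there is a chain of $d$ independent scalar simulators with
$\E[(h(z)-\mu_h)^2/\nu_h]\ge(4/3)^{d-1}-\epsilon$.
\end{Proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion and Closing Remarks \label{conc}}

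The variance reported by UIBLE can be too small, but in the worst case only by a factor equal to the depth of the network. The number of simulators, the dimensions of their inputs and outputs, and the dependence created by shared ancestors have no effect on this factor. Consequently $\mu_h\pm k\sqrt{d\,\nu_h}$ has coverage at least $1-k^{-2}$ without any distributional assumption. If a few layers are expected to dominate the uncertainty, unequal weights $\omega_\ell$ in Theorem~\ref{thm:main}, fixed before the runs are seen, can give a narrower interval with the same guarantee.

The proof of Theorem~\ref{thm:main} does not use optimality of the weights in~\eqref{mu}. It applies to any affine predictor with the correct prior expectation, if $\nu$ is taken to be the variance of its error under~\eqref{spec}. This includes the generalised least squares predictor that arises from vague beliefs about $b$. A finite second moment for the slopes $B$ is needed, however, since it enters the variance.

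The guarantees are averages over the training runs, and they treat the hyperparameters as known. They do not cover repeated use of one simulator at different layers, which violates independence. The simulators that attain the bound are not Gaussian, and we leave open the best constant when every simulator is assumed to be a GP.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem[Cervone and Pillai(2015)]{CP}
Cervone, D. and Pillai, N. S. (2015). Gaussian process regression with location errors. arXiv:1506.08256.

\bibitem[Cressie and Kornak(2003)]{CK}
Cressie, N. and Kornak, J. (2003). Spatial statistics in the presence of location error with an application to remote sensing of the environment. \emph{Statistical Science} 18, 436--456.

\bibitem[Girard et al.(2003)]{Girard}
Girard, A., Rasmussen, C. E., Qui\~nonero-Candela, J. and Murray-Smith, R. (2003). Gaussian process priors with uncertain inputs: application to multiple-step ahead time series forecasting. \emph{Advances in Neural Information Processing Systems} 15.

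\bibitem[Goldstein and Wooff(2007)]{GW}
Goldstein, M. and Wooff, D. (2007). \emph{Bayes Linear Statistics}. Wiley, Chichester.

\bibitem[Jackson and Woods(2019)]{JW19}
Jackson, S. E. and Woods, D. C. (2019). Bayes linear emulation of simulator networks. arXiv:1910.08003.

\bibitem[Jackson and Woods(2023)]{JW23}
Jackson, S. E. and Woods, D. C. (2023). Bayes linear analysis for statistical modelling with uncertain inputs. arXiv:2305.05327.

\bibitem[Koller et al.(2018)]{Koller}
Koller, T., Berkenkamp, F., Turchetta, M. and Krause, A. (2018). Learning-based model predictive control for safe exploration. \emph{IEEE Conference on Decision and Control}.

\bibitem[Kyzyurova et al.(2018)]{KBW}
Kyzyurova, K. N., Berger, J. O. and Wolpert, R. L. (2018). Coupling computer models through linking their statistical emulators. \emph{SIAM/ASA Journal on Uncertainty Quantification} 6, 1151--1171.

\bibitem[Liang and Tran-Bach(2020)]{LT}
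Liang, T. and Tran-Bach, H. (2020). Mehler's formula, branching process, and compositional kernels of deep neural networks. arXiv:2004.04767.

\bibitem[Marque-Pucheu et al.(2019)]{MPG}
Marque-Pucheu, S., Perrin, G. and Garnier, J. (2019). Efficient sequential experimental design for surrogate modeling of nested codes. \emph{ESAIM: Probability and Statistics} 23, 245--270.

\bibitem[Ming and Guillas(2021)]{MG}
Ming, D. and Guillas, S. (2021). Linked Gaussian process emulation for systems of computer models using Mat\'ern kernels and adaptive design. \emph{SIAM/ASA Journal on Uncertainty Quantification} 9, 1615--1642.

\bibitem[Ming and Williamson(2023)]{MW}
Ming, D. and Williamson, D. (2023). Linked deep Gaussian process emulation for model networks. arXiv:2306.01212.

\bibitem[Polymenakos et al.(2020)]{Poly}
Polymenakos, K., Laurenti, L., Patane, A., Calliess, J.-P., Cardelli, L., Kwiatkowska, M., Abate, A. and Roberts, S. (2020). Safety guarantees for iterative predictions with Gaussian processes. \emph{IEEE Conference on Decision and Control}. arXiv:1912.00071.

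\bibitem[Schilling et al.(2012)]{SSV}
Schilling, R. L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd edition. De Gruyter, Berlin.

\bibitem[Schoenberg(1938)]{Schoenberg}
Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. \emph{Annals of Mathematics} 39, 811--841.

\end{thebibliography}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Proofs of the Upper Bounds}

\subsection*{Proof of Theorem \ref{thm:single}}

Conditioning on $X$ and stacking the outputs input by input, we have
\[
\Gamma=R+\int\Gamma^A\otimes\Sigma\;\pi(\dd A), \qquad \Gamma_X=R+\int\Gamma_X^A\otimes\Sigma\;\pi(\dd A).
\]
Here $R$ is the variance matrix of $(b+BX,\,b+Bx_1,\dots,b+Bx_n)$, and $\Gamma^A,\Gamma_X^A$ are the two matrices for a scalar residual with unit variance and correlation function $e^{-t^TAt}$. As $R$ and $\Sigma$ are PSD, it suffices to compare $\Gamma^A$ with $\Gamma_X^A$ for each $A$.

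Let $k_x$ be vectors in a Hilbert space with inner products $(k_x,k_{x'})=e^{-(x-x')^TA(x-x')}$. Put $a=\ip{A}{S}$, $\gamma=e^{-a}k_m$ and $\gamma_X=\E[k_X]$. At a vector $(\alpha,\alpha_1,\dots,\alpha_n)$, with $g=\sum_i\alpha_ik_{x_i}$, the quadratic forms of $\Gamma^A$ and $\Gamma^A_X$ are respectively
\[
\alpha^2+2\alpha(\gamma,g)+\|g\|^2 \qquad\text{and}\qquad \alpha^2+2\alpha(\gamma_X,g)+\|g\|^2 .
\]
Jensen's inequality gives $(\gamma_X,k_m)\ge e^{-a}$, so that
\begin{equation}
(\gamma_X,\gamma)\ge e^{-2a}=\|\gamma\|^2. \label{jensen}
\end{equation}

(a) By~\eqref{jensen}, $\|2\gamma-\gamma_X\|^2\le\|\gamma_X\|^2\le1$. Hence the quadratic form of $2\Gamma^A-\Gamma_X^A$, which is $\alpha^2+2\alpha(2\gamma-\gamma_X,g)+\|g\|^2$, is non-negative.

For sharpness, take $b=B=0$, $\Sigma=1$, $c(t)=e^{-t^2}$ and $x_1=0$. Let $X=\pm1/\epsilon$ with probability $\epsilon/2$ each, and $X=0$ otherwise, so that $m=0$ and $S=1/\epsilon$. At the vector $(1,1)$, the quadratic form of $\Gamma$ is $2+2e^{-1/\epsilon}$, and that of $\Gamma_X$ is at least $4-2\epsilon$. Now let $\epsilon\to0$.

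(b) The quadratic form of $3\Gamma_X^A-\Gamma^A$ is $2\alpha^2+2\alpha(3\gamma_X-\gamma,g)+2\|g\|^2$, so it is enough to show that $\|3\gamma_X-\gamma\|\le2$. For normal $X$,
\[
\|\gamma_X\|^2=\det(I+4A^{1/2}SA^{1/2})^{-1/2}\le(1+4a)^{-1/2}.
\]
Together with~\eqref{jensen}, this gives $\|3\gamma_X-\gamma\|^2\le9(1+4a)^{-1/2}-5e^{-2a}$. The right-hand side is at most 4 if $J(2a)\ge81$, where $J(x)=(4+5e^{-x})^2(1+2x)$. This holds because $J(0)=81$ and
\[
J'(x)=(4+5e^{-x})(8-20xe^{-x})>0,
\]
as $20/e<8$. \qed

\subsection*{Proof of Lemma \ref{lem:layer}}

All quantities in the lemma depend only on the first two moments of the independent simulators in the layer. We may therefore compute them in any model with the same moments.

Consider one simulator. The function $\psi\big((x-x')(x-x')^T+S+S'\big)$ is a PSD kernel in the pairs $(x,S)$ and $(x',S')$, since it is a mixture of the kernels
\[
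e^{-\ip{A}{S}}\,e^{-(x-x')^TA(x-x')}\,e^{-\ip{A}{S'}}.
\]
Let $u^\circ(x,S)$ be a centred Gaussian process, independent of $(b,B)$, whose covariance is this kernel times $\Sigma$. We take $u=u^\circ(\cdot,0)$ and define
\[
f^\circ(m,S)=b+Bm+u^\circ(m,S).
\]
This vector has the expectation, and the covariance with $F$, that~\eqref{spec} assigns to $f(X)$. Its variance is $\Var[b+Bm]+\psi(2S)\Sigma$, which is smaller than that in~\eqref{spec} by $\E[BSB^T]+\rho(S)\Sigma$. Therefore $\mu(m,S)=\E_F[f^\circ(m,S)]$, and $f^\circ(m,S)-\mu(m,S)$ has mean zero and variance $W(m,S)$. In particular, $W(m,S)$ is PSD.

Make this construction independently for each simulator in the layer. Then $Z_\ell-m_\ell=e'+e''$, where
\begin{align*}
e' &= \mathbf{B}_\ell(x-m)+\big(0,\,(u^j(P^jx)-u^{\circ j}(P^jm,S^j))_j\big),\\
e'' &= \big(0,\,(f^{\circ j}(P^jm,S^j)-\mu^j(P^jm,S^j))_j\big).
\end{align*}
The blocks of $e''$ are independent and centred, so $\E[e''e''^T]=W_\ell$. Writing $y^j=P^jy(P^j)^T$, we also have
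\[
\E[e'e'^T]=\E[\mathbf{B}_\ell\, y\,\mathbf{B}_\ell^T]+\diag\Big(0,\,\big(\{1-2\psi^j(y^j+S^j)+\psi^j(2S^j)\}\Sigma^j\big)_j\Big).
\]
For $a,t\ge0$, convexity gives $e^{-a-t}\ge e^{-2a}\{1-(t-a)\}$, and hence
\[
1-2e^{-a-t}+e^{-2a}\le1-e^{-2a}+2e^{-2a}(t-a).
\]
Put $a=\ip{A}{S^j}$ and $t=\ip{A}{y^j}$, and integrate with respect to $\pi^j(\dd A)$. This yields
\begin{equation}
1-2\psi^j(y^j+S^j)+\psi^j(2S^j)\le\rho^j[y^j\mid S^j], \label{residual}
\end{equation}
so that $\E[e'e'^T]\preceq D_\ell[y\mid V]$. The lemma now follows from the triangle inequality for the seminorm $e\mapsto\E[e^TAe]^{1/2}$. \qed

\subsection*{Proof of Lemma \ref{lem:compose}}

Write $\rho^j(S)=\int(1-e^{-\ip{H}{S}})\,\Pi^j(\dd H)$, with $\Pi^j$ a finite measure. For PSD $A$, let $A^{jj}$ be the diagonal block corresponding to $f^j$. Then
\[
G_A(V):=\ip{A}{D_\ell(V)}=\ip{A'}{V}+\int\big(1-e^{-\ip{H}{V}}\big)\,\Pi_A(\dd H).
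\]
Here $A'=\E[\mathbf{B}_\ell^TA\mathbf{B}_\ell]$, and $\Pi_A$ is the sum over $j$ of $\ip{A^{jj}}{\Sigma^j}$ times the image of $\Pi^j$ under $H\mapsto(P^j)^THP^j$. In particular $G_A\in\mb$.

Let $H_A$ be the sum of $A'$ and the points of a Poisson process with the finite intensity $\Pi_A$. This is a random PSD matrix whose distribution depends measurably on $A$, and $e^{-G_A(V)}=\E[e^{-\ip{H_A}{V}}]$. For $\Psi$ as in~\eqref{bernstein}, we thus have
\[
\Psi(D_\ell(V))=G_{A_0}(V)+\int\E\big[1-e^{-\ip{H_A}{V}}\big]\,\Pi(\dd A),
\]
which is again of the form~\eqref{bernstein}.

By~\eqref{tangent2} and Tonelli's theorem, taking tangents commutes with the integral over $A$. For a single $A$, the chain rule in~\eqref{tangent1} gives
\[
(1-e^{-G_A})[Y\mid V]=1-e^{-G_A(V)}+e^{-G_A(V)}\{G_A[Y\mid V]-G_A(V)\}.
\]
Since $G_A[Y\mid V]=\ip{A}{D_\ell[Y\mid V]}$, this is the integrand of $\Psi[D_\ell[Y\mid V]\mid D_\ell(V)]$ in~\eqref{tangent2}. The remaining terms both equal $\ip{A_0}{D_\ell[Y\mid V]}$. \qed

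\subsection*{Proof of Lemma \ref{lem:triangle}}

The hypothesis implies $Y\preceq2T+2W$, so $Y$ is dominated by $R+W$. For linear $\Psi$ the assertion is the hypothesis itself. By~\eqref{tangent2} and Minkowski's inequality, it remains to treat $\Psi(V)=1-e^{-\ip{A}{V}}$.

Let $r,t,w,y$ be the inner products of $A$ with $R,T,W,Y$, and put $g=1-e^{-w}$. The three quantities to be compared are
\begin{align*}
\phi &= \Psi[Y\mid R+W] = 1-e^{-r-w}+e^{-r-w}(y-r-w),\\
\phi_0 &= \Psi[T\mid R] = e^{-r}(e^r-1-r+t)\ge e^{-r}(r^2/2+t),\\
\Delta &= \Psi(R+W)-\Psi(R) = e^{-r}g .
\end{align*}
Since $y\le t+w+2\sqrt{tw}$, we have
\[
\phi-\phi_0-\Delta\le e^{-r}\big\{g(r-t)+2(1-g)\sqrt{tw}\big\}.
\]
Now $(1-g)w=we^{-w}\le g$. Dropping the term $-gt$ and using the Cauchy--Schwarz inequality, we obtain
\[
\phi-\phi_0-\Delta\le e^{-r}\sqrt{g}\,\big\{\sqrt{g}\,r+2\sqrt{1-g}\,\sqrt{t}\big\}\le e^{-r}\sqrt{g\,(r^2+4t)}\le2\sqrt{\phi_0\Delta}.
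\]
Hence $\phi\le(\sqrt{\phi_0}+\sqrt{\Delta})^2$, as required. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Let $\mf_\ell$ be the $\sigma$-field generated by the simulators in layers $1,\dots,\ell$, and put $y_\ell=(Z_\ell-m_\ell)(Z_\ell-m_\ell)^T$. The quantities $Z_{\ell-1}$, $m_{\ell-1}$, $W_\ell$, $V_\ell$ and $\Delta_\ell$ are $\mf_{\ell-1}$-measurable, and layer $\ell$ is independent of $\mf_{\ell-1}$. Both $\E[|\mu(m,S)|^2]$ and $\tr\,W(m,S)$ are at most a constant times $1+|m|^2$, so $\E[V_\ell]$ is finite by induction. By Lemma~\ref{lem:compose}, every $\Psi_\ell$ belongs to $\mb$.

We first show that $y_\ell$ is almost surely dominated by $V_\ell$. This holds for $\ell=0$, since $y_0=0$. Suppose that it holds for $\ell-1$. By Lemma~\ref{lem:layer}, the hypotheses of Lemma~\ref{lem:triangle} are satisfied by
\[
R=D_\ell(V_{\ell-1}), \qquad T=D_\ell[y_{\ell-1}\mid V_{\ell-1}], \qquad W=W_\ell, \qquad Y=\E[y_\ell\mid\mf_{\ell-1}].
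\]
So $Y$ is dominated by $R+W=V_\ell$. It follows that $Z_\ell-m_\ell$ lies in the range of $V_\ell$ almost surely, which is the claim for $\ell$.

We may therefore define $\phi_\ell=\Psi_\ell[y_\ell\mid V_\ell]\ge0$. We have $\phi_0=0$ and, as $\Psi_d$ is linear, $\phi_d=Q$. By~\eqref{tangent3}, $\phi_\ell=0$ whenever $\Psi_\ell(V_\ell)=\Delta_1+\dots+\Delta_\ell$ vanishes. For $\ell=d$, this is the first assertion of the theorem.

The tangent is affine in its first argument and $V_\ell$ is $\mf_{\ell-1}$-measurable, so $\E[\phi_\ell\mid\mf_{\ell-1}]=\Psi_\ell[Y\mid R+W]$. Lemma~\ref{lem:compose} gives $\Psi_\ell[T\mid R]=\phi_{\ell-1}$, and $\Psi_\ell(R+W)-\Psi_\ell(R)=\Delta_\ell$ by definition. Lemma~\ref{lem:triangle} now yields
\begin{equation}
\E[\phi_\ell\mid\mf_{\ell-1}]\le\big(\sqrt{\phi_{\ell-1}}+\sqrt{\Delta_\ell}\big)^2. \label{step}
\end{equation}

(a) Put $U_\ell=\sum_{i\le\ell}\Delta_i/\omega_i$, which is $\mf_{\ell-1}$-measurable. Recall that $\phi_\ell=0$ when $U_\ell=0$. By the Cauchy--Schwarz inequality, the right-hand side of~\eqref{step} is at most $(\phi_{\ell-1}/U_{\ell-1}+\omega_\ell)\,U_\ell$. Therefore
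\[
\E[\phi_\ell/U_\ell]\le\E[\phi_{\ell-1}/U_{\ell-1}]+\omega_\ell ,
\]
and summing over $\ell$ gives $\E[Q/U_d]\le1$. The choice $\omega_\ell=1/d$ gives $U_d=d\,s$, and the probability bound follows from Markov's inequality.

(b) Taking expectations in~\eqref{step} and using Minkowski's inequality, we get $\E[\phi_\ell]^{1/2}\le\E[\phi_{\ell-1}]^{1/2}+\E[\Delta_\ell]^{1/2}$. Summing over $\ell$ proves the first claim, and the Cauchy--Schwarz inequality then gives $\E[Q]\le d\,\E[s]$. As $\Lambda$ is arbitrary, this is the stated matrix inequality. \qed

\subsection*{Proof of Proposition \ref{prop:general}}

For $0\le t\le\pi$, Euler's product gives
\[
\sin t=t\prod_{k\ge1}\Big(1-\frac{t^2}{k^2\pi^2}\Big)\le te^{-t^2/6}.
\]
Integrating, we have $2(1-\cos t)\le6(1-e^{-t^2/6})$ on this interval. The inequality persists for $t\ge\pi$, since the right-hand side is increasing and is already at least 4 at $t=\pi$. By symmetry it holds for all real $t$.

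The new function $\rho$ belongs to $\mb$ and has no linear part. For $y=(x-m)(x-m)^T$ dominated by $S$, the last inequality and~\eqref{tangent3} give
\[
\Var[u(x)-u(m)]=2\{1-c(x-m)\}\,\Sigma\preceq\rho(y)\,\Sigma\preceq\rho[y\mid S]\,\Sigma .
\]
The proof of Lemma~\ref{lem:layer} therefore applies with $u^\circ(m,S)=u(m)$, and with this bound in place of~\eqref{residual}. The remaining arguments use only that $\rho\in\mb$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the Lower Bounds}

In a chain of scalar simulators, we write $Z_j$, $m_j$ and $V_j$ for the output of the $j$th simulator alone, and for its UIBLE expectation and variance.

\subsection*{Proof of Theorem \ref{thm:sharp}}

We construct a family of chains indexed by $L\to\infty$, with $d$ fixed. A term is called \emph{negligible} if it is $O(L^{-N})$ for every $N$, uniformly over the possible training runs.

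\medskip
\noindent\emph{The designs.} Take $z=0$ and $f^j=Lu^j$, where $u^j$ has mean zero, variance one and correlation function $e^{-t^2/2}$. Let
\[
\mathcal{A}=\{-\sqrt2,\,0,\,\sqrt2\}, \qquad \xi(a)=a^2-1\in\{-1,1\}\ \ (a\in\mathcal{A}), \qquad \delta_j=L^{j-d-1}.
\]
Thus $\delta_{j+1}=L\delta_j$, $\delta_j\to0$ for $j\le d$, and $\delta_{d+1}=1$. The $j$th simulator is run at the three points $x_a=La-\xi(a)\delta_j$, $a\in\mathcal{A}$. We suppress $j$ from the notation where possible.

\medskip
\noindent\emph{The simulators.} Let $\eta_a$, $a\in\mathcal{A}$, be independent and take the values $-\sqrt2,0,\sqrt2$ with probabilities $\frac14,\frac12,\frac14$. For $j<d$, put $\zeta_a=\xi(a)\xi(\eta_a)$. For $j=d$, let the $\zeta_a$ be independent copies of a bounded symmetric variable $\zeta^*$ with unit variance, independent of $\eta$. Since $\E[\xi(\eta_a)]=\E[\eta_a\xi(\eta_a)]=0$ and $\E[\eta_a^2]=1$, in both cases the 6-vector $(\eta,\zeta)$ has mean zero and identity variance.

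Let $\tilde u$ be a centred GP with smooth paths and covariance $e^{-t^2/2}$. Let $\tilde U$ list its three values at the design points, followed by its three derivatives there. The design points are at least $L$ apart for large $L$, so $\Var[\tilde U]-I$ is negligible. Hence so is $C-I$, where $C$ is the lower triangular Cholesky factor of $\Var[\tilde U]$. Write $\tilde u(x)=\beta(x)^T\tilde U+r(x)$, where the process $r$ is independent of $\tilde U$. With $r$ independent of $(\eta,\zeta)$, define
\[
u(x)=\beta(x)^TC\begin{pmatrix}\eta\\ \zeta\end{pmatrix}+r(x).
\]
We do this independently for each $j$. Then $u$ has the same mean and covariance function as $\tilde u$, and its values and derivatives at the design points are the entries of $C(\eta^T,\zeta^T)^T$. In particular, the training runs are an invertible linear function of $\eta$ alone, and
\[
u(x_a)=\eta_a+\text{negligible}, \qquad u'(x_a)=\zeta_a+\text{negligible}.
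\]
Since $\E[u''(x)^2]=3$, Taylor's formula gives
\begin{equation}
\E\big[\{u(x_a+t)-u(x_a)-tu'(x_a)\}^2\big]\le3t^4/4. \label{taylor}
\end{equation}
Finally, uniformly in $|t|\le1$ and $S\ge0$, equations~\eqref{mu} and~\eqref{nu} give
\begin{equation}
\begin{split}
\mu(x_a+t,S)&=Le^{-(S+t^2)/2}\,\eta_a+\text{negligible},\\
\nu(x_a+t,S)&=L^2\big(1-e^{-S-t^2}\big)+\text{negligible}.
\end{split} \label{local}
\end{equation}

\medskip
\noindent\emph{The recursion.} Put $a_0=0$, and let $a_j\in\mathcal{A}$ be the variable $\eta_a$ of the $j$th simulator with index $a=a_{j-1}$. We claim that
\begin{align}
m_j&=La_j+o(\delta_{j+1}), \qquad V_j=\{j+o(1)\}\,\delta_{j+1}^2 && (0\le j\le d), \label{claim1}\\
Z_j&=La_j+j\,\xi(a_j)\,\delta_{j+1}+o_P(\delta_{j+1}) && (0\le j<d), \label{claim2}
\end{align}
where the error terms in~\eqref{claim1} are uniform over the training runs. Both claims hold for $j=0$. Suppose that they hold for $j-1$, and write $a=a_{j-1}$. Then
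\[
m_{j-1}-x_a=\{\xi(a)+o(1)\}\,\delta_j, \qquad Z_{j-1}-x_a=\{j\,\xi(a)+o_P(1)\}\,\delta_j .
\]
Apply~\eqref{local} with $t=m_{j-1}-x_a$ and $S=V_{j-1}$, so that $S+t^2=\{j+o(1)\}\delta_j^2$. Because $L\delta_j^2=o(\delta_{j+1})$, this proves~\eqref{claim1}. Next, apply~\eqref{taylor} conditionally on the earlier simulators, with $t=Z_{j-1}-x_a$. This gives
\begin{equation}
Z_j=La_j+j\,\xi(a)\,\zeta_a\,\delta_{j+1}+o_P(\delta_{j+1}). \label{last}
\end{equation}
For $j<d$ we have $\xi(a)\zeta_a=\xi(\eta_a)=\xi(a_j)$, which proves~\eqref{claim2}.

\medskip
\noindent\emph{Part (a).} By~\eqref{claim1}, $\nu_h=V_d\to d$ uniformly. Condition on the first $d-1$ simulators and on the vector $\eta$ of the last. This fixes $Z_{d-1}$, all the training runs, and hence $\hat h$.

For the last simulator, $u(x)$ is a linear function of $\eta$ plus a centred term that is independent of everything conditioned on. The linear function is the adjusted expectation of $u(x)$, so the variance of the centred term is its adjusted variance. The conditional variance of $h(z)=Z_d$ is therefore $\nu(Z_{d-1},0)$. By~\eqref{local}, this equals
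\[
L^2d^2\delta_d^2\{1+o_P(1)\}=d^2+o_P(1).
\]
Hence $\E[(h(z)-\hat h)^2]\ge\E[\nu(Z_{d-1},0)]$ for every $\hat h$, and by Fatou's lemma the lower limit of the right-hand side is at least $d^2$. Take $v$ to be the largest possible value of $V_d$, with $L$ sufficiently large.

\medskip
\noindent\emph{Part (b).} The upper bound is in Theorem~\ref{thm:main}. By~\eqref{claim1} and~\eqref{last} with $j=d$, the ratio $|h(z)-\mu_h|/\sqrt{\nu_h}$ converges in distribution to $\sqrt{d}\,|\zeta^*|$. Choose $k'>k$ with $k'^2\ge d$. Let $\zeta^*=\pm k'/\sqrt d$ with probability $d/(2k'^2)$ each, and $\zeta^*=0$ otherwise. The probability in question then tends to $d/k'^2$. Letting $k'$ decrease to $\max(k,\sqrt d)$ completes the proof. \qed

\subsection*{Proof of Proposition \ref{prop:slopes}}

Let the first simulator be a constant, equal to $\pm\sigma$ with equal probabilities, with no training runs. Then $m_1=0$ and $V_1=\sigma^2$. For $j\ge2$, let $f^j(x)=b^j+B^jx$, where all the $b^j$ and $B^j$ are independent random signs, and take one run $F^j=f^j(1)$.

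We have $\hat B^j=F^j/2$ and $\Var_F[B^j]=1/2$. Equations~\eqref{mu} and~\eqref{nuJW} become
\[
m_j=\hat B^j(1+m_{j-1}), \qquad V_j=\tfrac12(1-m_{j-1})^2+\big\{(\hat B^j)^2+\tfrac12\big\}V_{j-1}.
\]
The $m_j$ do not depend on $\sigma$. As $\sigma\to\infty$, we therefore have
\[
\frac{(Z_d-m_d)^2}{\sigma^2}\to1, \qquad \frac{V_d}{\sigma^2}\to\prod_{j=2}^d\big\{(\hat B^j)^2+\tfrac12\big\}.
\]
The variables $(\hat B^j)^2$ are independent and equal 0 or 1 with equal probabilities. Since the sample space is finite,
\[
\E[(Z_d-m_d)^2/V_d]\to\big\{\tfrac12\big(2+\tfrac23\big)\big\}^{d-1}=(4/3)^{d-1}.
\]
This example has $\Sigma=0$. If a positive residual variance is required, fix $\sigma$ and add to each simulator an independent GP of small variance. As that variance tends to zero, the error and $V_d$ converge in probability to their values above, and Fatou's lemma gives the same conclusion. \qed

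\end{document}
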